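\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cK{\mathcal K}
\def\cB{\mathcal B}
\def\fa{\mathfrak a}
\def\bv{\mathbf v}
\def\bc{\mathbf c}
\def\eps{\varepsilon}
\def\sing{\mathbf{Sing}}
\def\dist{\operatorname{dist}}
\def\pr{\operatorname{pr}}

\begin{document}

\title[Vectors that are singular for all weights]{On the dimension of the set of vectors that are singular for all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta and Tamam showed that an analytic submanifold of $\R^n$ of dimension $k\ge2$, not lying in a rational hyperplane, carries uncountably many totally irrational vectors that are singular for every proper weight. We prove that these vectors form a set of Hausdorff dimension exactly $k-2$ when $k\ge4$, under a nonplanarity condition that cannot be omitted. For $n\ge3$, almost every translate of a curve carries no such vector. We also construct vectors that are singular for every proper weight but have finite uniform exponent. They show that the dimension formula fails in the plane.
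\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. A \emph{proper weight} is a vector $w\in(0,1)^n$ whose entries sum to $1$. One calls $x\in\R^n$ \emph{$w$-singular}, and writes $x\in\sing(w)$, if for each $\eta>0$ and all large $Q$ some $(p,q)\in\Z^n\times\Z$ satisfies
\[
\max_{1\le i\le n}|qx_i-p_i|^{1/w_i}\le\frac{\eta}{Q},\qquad 0<q\le Q.
\]
Points of rational affine hyperplanes always have this property. All other points are called \emph{totally irrational}, and $X^*$ denotes the set of totally irrational points of $X\subset\R^n$.

The first totally irrational singular vectors were found by Khintchine \cite{Khi}. For a single weight, their Hausdorff dimension is now known to be $n-(1+\max_iw_i)^{-1}$; see \cite{CC} for equal weights and \cite{LSST,KP,YZ} for the general case. This paper concerns the set
\[
\cS:=\bigcap_{w\text{ proper}}\sing(w).
\]
Datta and Tamam \cite[Theorem 1.3]{DT} proved that $\cM\cap\cS^*$ is uncountable for every connected real analytic submanifold $\cM$ of dimension at least $2$ that lies in no rational hyperplane. Kleinbock, Moshchevitin, Warren and Weiss \cite{KMWW} independently obtained dense uncountable sets, also for matrices and arbitrary rates. Our aim is to find the dimension of $\cM\cap\cS^*$.

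\begin{definition}
For $x\in\R^n$ and $H\ge1$ let
\[
\psi_x(H):=\min\bigl\{|c_0+c\cdot x|:\ c_0\in\Z,\ c\in\Z^n,\ 0<\max_i|c_i|\le H\bigr\}.
\]
The \emph{uniform exponent} $\hat\omega(x)$ is the supremum of all $\Omega$ such that $\psi_x(H)\le H^{-\Omega}$ for all large $H$. We put $\cK:=\{x:\hat\omega(x)=\infty\}$.
\end{definition}

The set $\cK$ contains all rational hyperplanes, and $\cK\subset\cS$ by Lemma \ref{lem:KS}. Khintchine's method, as developed in \cite{KMW,KMWW}, produces points of $\cK^*$ on manifolds. It is known that $\cK^*$ has Hausdorff dimension $n-2$ and packing dimension $n-1$; see \cite{Bak} and \cite[\S3]{DFSU}.

\subsection{Quantitative results: Dimension on manifolds}

\begin{definition}
A $k$-dimensional real analytic submanifold $\cM\subset\R^n$ is \emph{doubly nonplanar} if no affine subspace of codimension $2$ contains a $(k-1)$-dimensional submanifold of $\cM$.
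\end{definition}

Open subsets of $\R^n$ are doubly nonplanar. For $n\ge3$, so are spheres and all other strictly convex analytic hypersurfaces.

\begin{theorem}\label{thm:main}
Let $\cM\subset\R^n$ be a connected, doubly nonplanar, real analytic submanifold of dimension $k\ge2$. Then
\[
k-2\le\dim_H(\cM\cap\cS^*)\le\max\{k-2,\ k/2\}.
\]
In particular, $\dim_H(\cM\cap\cS^*)=k-2$ if $k\ge4$, and $\dim_H\cS^*=n-2$ if $n\ge4$.
\end{theorem}

The main step is the following converse to the inclusion $\cK\subset\cS$. It needs neither analyticity nor curvature.

\begin{theorem}\label{thm:half}
Let $\cM\subset\R^n$ be a $C^1$ submanifold of dimension $k\ge1$. The set of $x\in\cM\setminus\cK$ that are $w$-singular for Lebesgue almost every proper weight $w$ has Hausdorff dimension at most $k/2$.
\end{theorem}

The lower bound holds for all the manifolds considered in \cite[Theorem 1.3]{DT}, and for the packing dimension $\dim_P$ it can be raised by one.

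\begin{theorem}\label{thm:lower}
Let $\cM\subset\R^n$ be a connected real analytic submanifold of dimension $k\ge2$ that lies in no rational hyperplane. Then
\[
\dim_H(\cM\cap\cS^*)\ge k-2\qquad\text{and}\qquad\dim_P(\cM\cap\cS^*)\ge k-1.
\]
\end{theorem}

After a generic translation, no geometric hypothesis is needed and small values of $k$ are covered as well.

\begin{corollary}\label{cor:translate}
Let $\cM\subset\R^n$ be a connected real analytic submanifold of dimension $k$. The following hold for Lebesgue almost every $y\in\R^n$.
\begin{enumerate}
\item If $k\ge2$ and $n\ge4$, then $\dim_H((\cM+y)\cap\cS^*)=k-2$.
\item If $k=1$ and $n\ge3$, then $(\cM+y)\cap\cS^*=\emptyset$.
\end{enumerate}
\end{corollary}

Thus, for these $n$, the theorem of Datta and Tamam fails for typical curves, and on typical surfaces its uncountable set has Hausdorff dimension zero.

\subsection{Qualitative results: Singular points with finite exponent}

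The exceptional set in Theorem \ref{thm:half} can be nonempty, even if singularity is required for every weight.

\begin{theorem}\label{thm:finite}
For every $n\ge2$ we have $\dim_H(\cS\setminus\cK)\ge1/8$. In particular, $\dim_H\cS^*\ge1/8$ when $n=2$, although then $\dim_H\cK^*=0$.
\end{theorem}

\begin{remark}
We comment on the hypotheses of Theorem \ref{thm:main}.
\begin{itemize}
\item The formula $k-2$ is true for $k\ge4$, and false for $\cM=\R^2$ by Theorem \ref{thm:finite}. We do not settle the case $k=3$, where our bounds are $1$ and $3/2$. Nor do we find the exact value for $\R^2$, which lies in $[1/8,1]$.
\item It is not enough to assume that $\cM$ lies in no hyperplane. Take a totally irrational $\xi\in\R^2$ with $\hat\omega(\xi)=\infty$ and a circle $C$ through $\xi$. Almost every point of $\{\xi\}\times\R^{n-2}$ belongs to $\cK^*$, so $\cM=C\times\R^{n-2}$ satisfies $\dim_H(\cM\cap\cS^*)\ge k-1$.
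\end{itemize}
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:half} uses the height function of Benoist and Quint \cite{BQ} for copies of $\operatorname{SL}_2(\R)$. The bound $1/2$ for a single copy is due to Khalil \cite{Kha}. The idea of using one height function for each coordinate, and losing $1/2$ in each, is due to W.~Kim \cite{Kim}, who studied orbits of the full cone that diverge on average. For $n\ge3$ a bound $n/2$ cannot hold for $\cS$ itself, which contains hyperplanes. The additional ingredient here is Lemma \ref{lem:apriori}. It shows that $\cK$ is the only obstruction, and its bound is strong enough for the covering argument to work on any Lipschitz graph.

The series used for Theorem \ref{thm:finite} resemble those of Schleischitz \cite{Sch}, and Lemma \ref{lem:fold} is a higher rank form of the folding lemma for continued fractions \cite{PS}.
\end{remark}

\section{Notation and preliminary results}

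Put $d=n+1$ and let $e_0,\dots,e_n$ be the standard basis of $\R^d$. We identify $\R^n$ with the span of $e_1,\dots,e_n$. We write $|\cdot|$ for the sup norm, which is also used for distances and diameters, and $\|\cdot\|$ for the Euclidean norm on $\R^d$ and its exterior powers.

\subsection{Dani's correspondence}
Let $\fa=\{s\in\R^d:s_0+\dots+s_n=0\}$. For $s\in\fa$ let $a_s=\operatorname{diag}(e^{s_0},\dots,e^{s_n})$, and write $s_I=\sum_{j\in I}s_j$. For $x\in\R^n$ let $u_x$ be the linear map that fixes $e_1,\dots,e_n$ and sends $e_0$ to $e_0+x$. Then
\begin{equation}\label{eq:conj}
a_su_xa_{-s}=u_\xi,\qquad\text{where }\xi_j=e^{s_j-s_0}x_j.
\end{equation}
Put $\Lambda_x=u_x\Z^d$, and let $\delta(\Lambda)$ be the Euclidean length of a shortest nonzero vector of a lattice $\Lambda$. For a proper weight $w$ put $\bar w=(-1,w)\in\fa$. Dani's correspondence (see \cite[\S4]{DT}) states that
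\[
x\in\sing(w)\iff\delta(a_{t\bar w}\Lambda_x)\to0\ \text{ as }t\to\infty.
\]
The following fact is well known.

\begin{lemma}\label{lem:KS}
We have $\cK\subset\cS$.
\end{lemma}

\begin{proof}
Let $x\in\cK$, let $w$ be proper, and let $(c_0,c)$ attain $\psi_x(e^{t\min_iw_i/2})$. The lattice dual to $a_{t\bar w}\Lambda_x$ contains the nonzero vector
\[
\bigl(e^t(c_0+c\cdot x),-e^{-tw_1}c_1,\dots,-e^{-tw_n}c_n\bigr),
\]
which tends to $0$. Duality is a homeomorphism of the space of unimodular lattices, so $\delta(a_{t\bar w}\Lambda_x)\to0$ by Mahler's criterion.
\end{proof}

\subsection{Lines parallel to the edges of the cone}\label{sec:lines}
For $1\le i\le n$ put $\alpha_i=e_i-e_0$. Given $\kappa\in(0,1]$ and an integer $N\ge1$, let $\cB_i(N)$ be the set of $b\in\fa$ such that $b_0=b_i$ and all the other coordinates are integers in $[0,\kappa N/(10n)]$. Such a vector satisfies
\begin{equation}\label{eq:b}
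|b_I|\le\kappa N/10\qquad\text{for all }I\subset\{0,\dots,n\}.
\end{equation}
Given also an integer $M\ge1$, put $t_m=2N+mM$ for $0\le m\le N$.

\begin{lemma}\label{lem:lines}
Let $x$ be $w$-singular for almost every $w$. Fix $\kappa$, $M$, $i$ and $\eta>0$. For all large $N$ there is $b\in\cB_i(N)$ such that
\[
\#\{1\le m\le N:\ \delta(a_{b+t_m\alpha_i}\Lambda_x)\ge\eta\}\le N/M.
\]
\end{lemma}

\begin{proof}
Use $(s_1,\dots,s_n)$ as coordinates on $\fa$. By dominated convergence in the variable $w$, the set
\[
\{t\bar w:\ 0\le t\le T,\ w\text{ proper},\ \delta(a_{t\bar w}\Lambda_x)\ge e^{-n}\eta\}
\]
has volume $o(T^n)$. If $s=b+t_m\alpha_i$ and $\delta(a_s\Lambda_x)\ge\eta$, then this set contains the cube $s+(0,1)^n$, for a suitable $T=O(N)$. These cubes are disjoint, so there are $o(N^n)$ such pairs $(b,m)$. Since $\#\cB_i(N)\gg N^{n-1}$, the claim follows by averaging over $b$.
\end{proof}

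\subsection{Subanalytic sets and dimension}
We call a set or function \emph{definable} if it is globally subanalytic. We use the following standard facts; see \cite{DM} for (F1) and (F2), \cite[\S5]{PW} for the uniform parametrization that gives (F3), and \cite[Chapters 7--9]{Mat} for (F4) and (F5).
\begin{enumerate}
\item[(F1)] A definable set of dimension at least $r$ contains an $r$-dimensional analytic submanifold. Linear maps do not raise dimension. The boundary of a definable subset of $\R^r$ has dimension less than $r$.
\item[(F2)] If a definable function $\varrho(\theta)$ tends to $0$ as $\theta\to0^+$, then $\varrho(\theta)<\theta^\gamma$ for some $\gamma>0$ and all small $\theta>0$.
\item[(F3)] In a uniformly bounded definable family of sets of dimension at most $r$, each member can be covered by $C\rho^{-r}$ balls of any radius $\rho\le1$, with $C$ depending only on the family.
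\item[(F4)] If $E\subset\R^k$ is Borel, then $\dim_H\pi(E)=\min\{\dim_HE,k-1\}$ for almost every orthogonal projection $\pi$ of rank $k-1$.
\item[(F5)] If $\cM$ is a $k$-dimensional submanifold, then $\dim_H(X\times\cM)\le\dim_HX+k$. If $F:X\to\R^n$ is Lipschitz and $\dim_HX\le n+r$ with $r\ge0$, then $\dim_HF^{-1}(y)\le r$ for almost every $y$.
\end{enumerate}

\section{Height functions}\label{sec:heights}

Fix $1\le i\le n$ and $\eps\in(0,1)$. Each $v\in\bigwedge^r\R^d$ decomposes uniquely as
\[
v=v^\circ+e_0\wedge v^-+e_i\wedge v^+,
\]
where $v^\pm$ involve neither $e_0$ nor $e_i$, and each monomial of $v^\circ$ contains both or neither. The copy of $\operatorname{SL}_2(\R)$ acting on $\R e_0+\R e_i$ fixes $v^\circ$, and acts on the pair $(v^-,v^+)$ in the standard way. Put
\[
A(v)=\|v^\circ\|,\qquad B(v)=\bigl(\|v^-\|^2+\|v^+\|^2\bigr)^{1/2},\qquad\|v\|_\rho=\max\{A(v),\rho B(v)\}.
\]
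For a rational subspace $V\subset\R^d$ of dimension $r$, let $\bv_V$ be the exterior product of a basis of $V\cap\Z^d$, and let $\eps_V=\eps^{r(d-r)}$. Following \cite{BQ}, for $g\in\operatorname{SL}_d(\R)$ we define
\[
\Psi_i(g)=\sup\Bigl(\{1\}\cup\Bigl\{\frac{\eps_V}{B(g\bv_V)}:\ 0<\dim V<d,\ A(g\bv_V)\le\eps_V\Bigr\}\Bigr)\in[1,\infty].
\]
Only finitely many $V$ contribute a value greater than $1$, so the supremum is attained. It follows from the definition that
\begin{gather}
\delta(g\Z^d)<\eps^n\ \Longrightarrow\ \Psi_i(g)>1,\label{eq:cusp}\\
e^{-|t|}\Psi_i(g)\le\Psi_i(a_{t\alpha_i}g)\le e^{|t|}\Psi_i(g).\label{eq:lip}
\end{gather}
The next lemma is the form of the key inequality of \cite{BQ} that we need.

\begin{lemma}\label{lem:unique}
Suppose $\rho:=\Psi_i(g)<\infty$. In each dimension, at most one rational subspace $V$ satisfies $\|g\bv_V\|_\rho\le\eps_V/(3\eps)$.
\end{lemma}

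\begin{proof}
Let $R_\theta$ be the rotation by $\theta$ of $\R e_0+\R e_i$, and put $T_\theta=a_{(\log\rho)\alpha_i}R_\theta$. Since $\rho\ge1$, we have $\|T_\theta v\|\le\sqrt2\,\|v\|_\rho$ for all $v$ and $\theta$.

In the other direction, $\|(R_\theta v)^+\|^2$ is a nonnegative quadratic form in $(\cos\theta,\sin\theta)$ with trace $B(v)^2$. It is therefore at least $\frac12B(v)^2\cos^2(\theta-\theta_v)$ for some $\theta_v$. Hence $\|T_\theta v\|\ge\frac12\|v\|_\rho$ whenever $\theta$ is within $\pi/4$ of $\theta_v$ modulo $\pi$. For any two given vectors, some $\theta$ achieves this for both.

Suppose that $V\ne V'$ have the same dimension and both satisfy the stated bound. Put $W=V\cap V'$ and $W'=V+V'$. Every $T\in\operatorname{SL}_d(\R)$ satisfies
\[
\|T\bv_W\|\,\|T\bv_{W'}\|\le\|T\bv_V\|\,\|T\bv_{V'}\|
\]
by \cite[Lemma 5.6]{EMM}. Taking $T=T_\theta g$ with $\theta$ suited to $g\bv_W$ and $g\bv_{W'}$, we get
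\[
\|g\bv_W\|_\rho\|g\bv_{W'}\|_\rho\le8\,\|g\bv_V\|_\rho\|g\bv_{V'}\|_\rho<\eps^{-2}\eps_V^2\le\eps_W\eps_{W'}.
\]
The last step holds because $\eps_W\eps_{W'}=\eps^{-2j^2}\eps_V^2$, where $j=\dim V-\dim W\ge1$.

However, $\|g\bv_X\|_\rho\ge\eps_X$ for every rational subspace $X$. For $X=0$ and $X=\R^d$ both sides equal $1$, and otherwise this follows from the definition of $\rho$. This is a contradiction.
\end{proof}

We now bound the height by a Diophantine condition at a single scale.

\begin{lemma}\label{lem:apriori}
Suppose $\psi_x(e^{\kappa N})>e^{-N}$. Then for all $b\in\cB_i(N)$ and $t\ge2N$,
\[
\Psi_i(a_{b+t\alpha_i}u_x)\le e^{t-\kappa N/2}.
\]
\end{lemma}

\begin{proof}
Put $s=b+t\alpha_i$. If the bound fails, there is a rational subspace $V$ of dimension $1\le r\le n$ such that $v=a_su_x\bv_V$ satisfies
\[
A(v)<1,\qquad B(v)<e^{-t+\kappa N/2}.
\]
Write $\bv_V=\sum_{\#I=r}c_Ie_I$ with $c_I\in\Z$. If $0\in I$, the $e_I$-coordinate of $v$ is $e^{s_I}c_I$. If $0\notin J$, its $e_J$-coordinate is $e^{s_J}\ell_J(x)$, where
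\[
\ell_J(x)=c_J+\sum_{j\in J}\pm c_{(J\setminus\{j\})\cup\{0\}}\,x_j.
\]
We use \eqref{eq:b}. If $0\in I$ and $i\notin I$, the bound on $B(v)$ gives $|c_I|\le e^{3\kappa N/5}$. If $0,i\in I$, the bound on $A(v)$ gives $|c_I|\le e^{\kappa N/10}$. So in each $\ell_J$ the coefficients of the variables are at most $e^{\kappa N}$ in absolute value.

If $0\notin J$ and $i\in J$, the bound on $B(v)$ also gives
\[
|\ell_J(x)|\le e^{-2t+3\kappa N/5}<e^{-N}.
\]
By the hypothesis on $\psi_x$, the coefficients of the variables in such a form vanish. The integer $c_J$ then vanishes too.

Every $r$-element set $I\ni0$ equals $(J\setminus\{j\})\cup\{0\}$ for some $J\not\ni0$ with $i,j\in J$. Indeed, take $j=i$ if $i\notin I$, and otherwise take any $j\notin I$, which exists since $r\le n$. Therefore $c_I=0$ whenever $I$ contains $0$ or $i$, and
\[
v=\sum_{J\cap\{0,i\}=\emptyset}e^{b_J}c_Je_J.
\]
Here $b_J\ge0$, and some $c_J$ is a nonzero integer. This contradicts $A(v)<1$.
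\end{proof}

\section{The upper bound for points with finite exponent}

The conditions on $x$ in Theorem \ref{thm:half} are invariant under permutations of the coordinates. Covering $\cM$ by countably many graphs, we may thus replace it by $f(U)$, where $U\subset\R^k$ is a cube of side at most $1$, and $f:U\to\R^n$ is $L$-Lipschitz with $f_j(y)=y_j$ for $j\le k$.

Fix $\kappa\in(0,1]$ and an integer $M\ge1$, and define the functions $\Psi_i$ with
\[
\eps=e^{-2M}/21.
\]
For $i\le k$ and $b\in\cB_i(N)$ write
\[
h_{i,b}(y,t)=\bigl\lceil\log\Psi_i(a_{b+t\alpha_i}u_{f(y)})\bigr\rceil.
\]

\subsection{One step of the covering}

\begin{lemma}\label{lem:step}
Let $N$ be large in terms of $n,L,\kappa,M$. Let $i\le k$, $b\in\cB_i(N)$ and $t\ge2N$. Let $Y\subset U$ have diameter at most $e^{-2t}$, and suppose that there are integers $h,h'$ such that all $y\in Y$ satisfy
\[
\psi_{f(y)}(e^{\kappa N})>e^{-N},\qquad h_{i,b}(y,t)=h,\qquad h_{i,b}(y,t+M)=h'.
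\]
If $h'\ge1$, then $\{y_i:y\in Y\}$ can be covered by at most $11n\,e^{M+h-h'}$ intervals of length $e^{-2(t+M)}$. If $h'=0$, the same holds with an extra factor $e^M$ in the number of intervals.
\end{lemma}

\begin{proof}
In any case $2e^{2M}$ intervals suffice, which settles $h'=0$. Assume $h'\ge1$ and $Y\ne\emptyset$. By \eqref{eq:lip} and Lemma \ref{lem:apriori},
\begin{equation}\label{eq:h}
|h-h'|\le M,\qquad h\le t-\kappa N/2+1.
\end{equation}
For $y\in Y$ put $g_y=a_{b+t\alpha_i}u_{f(y)}$, and choose a subspace $V_y$ attaining $\Psi_i(a_{M\alpha_i}g_y)>1$. With $V=V_y$ and $v=g_y\bv_V$, we have $A(v)\le\eps_V$ and $B(a_{M\alpha_i}v)\le e^{1-h'}\eps_V$. Together with $\Psi_i(g_y)\le e^h$, this gives
\begin{equation}\label{eq:v}
\|v^+\|\le e^{1-h'-M}\eps_V,\qquad e^{-h}\eps_V\le B(v)\le e^{2M+1-h}\eps_V.
\end{equation}

Now let $z\in Y$. By \eqref{eq:conj} we have $g_z=u_\xi g_y$, where $\xi_i=e^{2t}(z_i-y_i)\in[-1,1]$. By \eqref{eq:b} and \eqref{eq:h}, the other coordinates satisfy
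\[
|\xi_j|\le Le^{-t+\kappa N/5}\le Le^{1-h-3\kappa N/10}\qquad(j\ne i).
\]
The vector $u_\xi v$ is affine in $\xi$, and $\|v\|\le2e^{2M+1}\eps_V$. So for large $N$,
\begin{equation}\label{eq:move}
g_z\bv_V=v+\xi_i\,e_i\wedge v^-+\Delta,\qquad\|\Delta\|\le n\max_{j\ne i}|\xi_j|\,\|v\|\le e^{-h-2M}\eps_V.
\end{equation}
Hence $A(g_z\bv_V)\le2\eps_V$ and $B(g_z\bv_V)\le7e^{2M-h}\eps_V$. Since $\rho:=\Psi_i(g_z)\le e^h$, we obtain
\[
\|g_z\bv_V\|_\rho\le7e^{2M}\eps_V=\eps_V/(3\eps).
\]
Keep $z$ fixed and let $y$ vary. Lemma \ref{lem:unique} shows that $V_y$ takes at most $n$ values.

Finally, suppose $V_y=V_z=V$. The first bound in \eqref{eq:v} then holds for both $v$ and $g_z\bv_V$. So \eqref{eq:move} and \eqref{eq:h} give $|\xi_i|\,\|v^-\|\le(2e+1)e^{-h'-M}\eps_V$. Adding the bound for $\|v^+\|$, we find
\[
|\xi_i|\,B(v)\le10e^{-h'-M}\eps_V.
\]
By the lower bound for $B(v)$ in \eqref{eq:v},
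\[
|z_i-y_i|\le10e^{M+h-h'}e^{-2(t+M)}.
\]
As $M+h-h'\ge0$, each value of $V_y$ needs at most $11e^{M+h-h'}$ intervals.
\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}
Let $E(\kappa)$ be the set of $y\in U$ such that $f(y)$ is $w$-singular for almost every $w$, and
\begin{equation}\label{eq:good}
\psi_{f(y)}(e^{\kappa N})>e^{-N}
\end{equation}
for infinitely many integers $N$. Suppose $\hat\omega(f(y))<\Omega$ for an integer $\Omega\ge1$. Then $\psi_{f(y)}(H)>H^{-\Omega}$ for arbitrarily large $H$, and \eqref{eq:good} follows with $\kappa=1/(2\Omega)$ and $N=\lceil\Omega\log H\rceil$. It therefore suffices to prove $\dim_HE(\kappa)\le k/2$.

Recall that $t_m=2N+mM$. Let $E_N$ be the set of $y\in U$ that satisfy \eqref{eq:good} and have the following property: for each $i\le k$ there is $b^i\in\cB_i(N)$ such that the integer
\[
h^i_m:=h_{i,b^i}(y,t_m)
\]
vanishes for at most $N/M$ indices $1\le m\le N$. By \eqref{eq:cusp} and Lemma \ref{lem:lines} with $\eta=\eps^n$, every point of $E(\kappa)$ lies in infinitely many $E_N$.

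Call the data $(b^i,h^i_0,\dots,h^i_N)_{i\le k}$ a \emph{type} of $y$. Lemma \ref{lem:apriori} gives $0\le h_0^i\le2N$, and \eqref{eq:lip} gives $|h^i_{m+1}-h^i_m|\le M$. So the number of types is at most
\[
\bigl((N+1)^n(2N+1)(2M+1)^N\bigr)^k.
\]

Fix a type, with $N$ large. Split the points of this type into at most $(2e^{4N})^k$ sets of diameter at most $e^{-2t_0}$. Given such a set of diameter at most $e^{-2t_m}$, apply Lemma \ref{lem:step} to each of its $k$ coordinates. The products of the resulting intervals split it into sets of diameter at most $e^{-2t_{m+1}}$. The differences $h^i_m-h^i_{m+1}$ telescope, and for each $i$ the extra factors $e^M$ contribute at most $e^N$. After $N$ steps, the number of sets is thus at most
\[
\prod_{i=1}^k2e^{4N}\,(11n\,e^M)^N\,e^{h^i_0-h^i_N}\,e^N\le\bigl(22n\,e^{M+7}\bigr)^{kN}.
\]

Summing over the types, we cover $E_N$ by at most $(CMe^M)^{kN}$ sets of diameter at most $e^{-2MN}$, where $C$ depends only on $n$. The Hausdorff--Cantelli lemma gives
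\[
\dim_HE(\kappa)\le\frac{k\,(M+\log(CM))}{2M}.
\]
The set $E(\kappa)$ does not depend on $M$, so we may let $M\to\infty$. \qed

\section{Points with infinite exponent on analytic manifolds}

\subsection{An upper bound}

\begin{proposition}\label{prop:K}
If $\cM$ is a doubly nonplanar real analytic submanifold of dimension $k\ge2$, then $\dim_H(\cM\cap\cK^*)\le k-2$.
\end{proposition}

\begin{proof}
Let $f$ be an analytic parametrization of a piece of $\cM$, defined near a closed cube $U\subset\R^k$, and let $E=U\cap f^{-1}(\cK^*)$. This is a Borel set. By (F4), it suffices to show $\dim_H\pi(E)\le k-2$ for every linear surjection $\pi:\R^k\to\R^{k-1}$.

For a $2$-dimensional subspace $P\subset\R^d$, let $\pr_P$ be the orthogonal projection onto $P$. For $0\le\theta\le1$ put
\[
Y(P,\theta)=\pi\{y\in U:\ \|\pr_P(1,f(y))\|\le\theta\}.
\]
These compact sets form a bounded definable family. The equation $\pr_P(1,x)=0$ defines the empty set or an affine subspace of codimension $2$. By double nonplanarity and (F1), each $Y(P,0)$ has empty interior.

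Let $\varrho(\theta)$ be the supremum of the radii of the balls contained in some $Y(P,\theta)$. Since $U$ and the Grassmannian are compact, $\varrho(\theta)\to0$ as $\theta\to0$. By (F2), $\varrho(\theta)<\theta^\gamma$ for some $\gamma>0$ and all small $\theta$. Every point of $Y(P,\theta)$ is then within $\theta^\gamma$ of the boundary of this set. Applying (F1) and (F3) to the boundaries, we cover $Y(P,\theta)$ by $O(\theta^{-\gamma(k-2)})$ balls of radius $2\theta^\gamma$, uniformly in $P$.

Let $x\in f(E)$ and $\Omega>2$. The function $\psi_x$ is positive and decays faster than any power. So there are infinitely many integers $H$ with
\[
\psi_x(H)<\psi_x(H-1)\le H^{-\Omega}.
\]
Let $\bc,\bc'\in\Z^d$ attain $\psi_x(H)$ and $\psi_x(H-1)$ respectively. They have norm $O(H)$. They are not proportional, because $\bc$ has the larger height and the smaller value. Let $P$ be their span, and put $X=(1,x)$. Since $\|\bc\wedge\bc'\|\ge1$, for large $H$ we have
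\[
\|\pr_PX\|=\frac{\|(\bc\cdot X)\bc'-(\bc'\cdot X)\bc\|}{\|\bc\wedge\bc'\|}\le H^{2-\Omega}.
\]
Thus, for infinitely many $H$, each point of $\pi(E)$ lies in one of $O(H^{2d})$ sets $Y(P,H^{2-\Omega})$. Given $\sigma>0$, the series $\sum_HH^{2d+(2-\Omega)\gamma\sigma}$ converges when $\Omega$ is large. Hence $\dim_H\pi(E)\le k-2+\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
We use Khintchine's argument, in a form close to those of \cite{KMW,KMWW,DT}. Let $U\subset\R^k$ be an open cube, with $k\ge2$. Call a relatively closed set $R\subset U$ \emph{thin} if, for each $j\in\{1,2\}$ and a dense set of rationals $r$, it has empty interior in the slice $\{y\in U:y_j=r\}$.

\begin{lemma}\label{lem:khin}
If $R_1,R_2,\dots$ are thin, there is $y\in U\setminus\bigcup_mR_m$ with $\hat\omega(y_1,y_2)=\infty$.
\end{lemma}

\begin{proof}
Let $j(m)$ alternate between $1$ and $2$. We construct nested closed cubes $U_m\subset U$ and slices $L_m=\{y_{j(m)}=p_m/q_m\}$, such that $L_m$ meets the interior of $U_m$. Start with any such $U_1$ and $L_1$.

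Given $U_m$ and $L_m$, choose a slice $L_{m+1}$ that meets the interior of $U_m$ and in which $R_m$ has empty interior. The fractions need not be reduced, so we may take $q_{m+1}>q_m$. The two slices cross in the interior of $U_m$. Hence the open set
\[
\{y\in\operatorname{int}U_m:\ |q_my_{j(m)}-p_m|<q_{m+1}^{-m}\}\setminus R_m
\]
contains a point of $L_{m+1}$. Let $U_{m+1}$ be a closed cube inside this set, centred at that point.

A point $y\in\bigcap_mU_m$ avoids every $R_m$, and $\psi_{(y_1,y_2)}(H)\le H^{-m}$ for $q_m\le H\le q_{m+1}$.
\end{proof}

After permuting coordinates, an open piece of $\cM$ equals $f(U)$, where $f$ is analytic and $f_j(y)=y_j$ for $j\le k$. Let $E=f^{-1}(\cK^*)$. By Lemma \ref{lem:KS}, it suffices to bound the dimensions of $E$ from below. Note that $\hat\omega(y_1,y_2)=\infty$ implies $f(y)\in\cK$.

The preimage $R$ of a rational hyperplane is the zero set of a nonzero analytic function, since $\cM$ is connected. If $R$ has interior in a slice, it contains that slice, and this happens only for a closed nowhere dense set of parameters. So $R$ is thin, and Lemma \ref{lem:khin} shows that $E$ is not covered by countably many thin sets.

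If $\dim_PE<k-1$, then $E$ is covered by countably many closed sets of upper box dimension less than $k-1$. Such sets are thin, so $\dim_PE\ge k-1$.

For $k=2$ the Hausdorff bound is now clear. Let $k\ge3$. By Fubini's theorem, for almost every $(y_3,\dots,y_k)$ the image of the corresponding square lies in no rational hyperplane. By the case $k=2$, this square meets $E$. So $E$ projects onto a set of positive measure in $\R^{k-2}$, and $\dim_HE\ge k-2$. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:translate}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cM$ lay in a hyperplane, its intersection with a second, transversal hyperplane would violate double nonplanarity. So Theorem \ref{thm:lower} gives the lower bound. Since $\cS^*=\cK^*\cup(\cS\setminus\cK)$, the upper bound follows from Proposition \ref{prop:K} and Theorem \ref{thm:half}.
\end{proof}

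\begin{proof}[Proof of Corollary \ref{cor:translate}]
Consider the Lipschitz map $F:\cS^*\times\cM\to\R^n$ given by $F(x,z)=x-z$. Its fibre over $y$ is a bi-Lipschitz copy of $(\cM+y)\cap\cS^*$. By Theorem \ref{thm:main} for $\R^n$ and (F5), its domain has dimension at most $\max\{n-2,n/2\}+k$.

In case (2) this number is less than $n$, so the image of $F$ is null. In case (1) it equals $n+k-2$, and (F5) gives the upper bound. The lower bound follows from Theorem \ref{thm:lower}, because almost every translate of $\cM$ contains a totally irrational point.
\end{proof}

\section{Existence of singular points with finite exponent}

Let $i(m)\in\{1,\dots,n\}$ be congruent to $m$ modulo $n$. We shall fix real numbers $\beta_m$ with $\beta_0=0$, $\beta_1=10$, and $5\le\beta_m/\beta_{m-1}\le6$ for $m\ge2$. In particular,
\begin{equation}\label{eq:beta}
\beta_m\ge2\cdot5^m,\qquad\sum_{\nu<m}\beta_\nu\le\beta_m/4\qquad(m\ge1).
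\end{equation}
Call a sequence of integers $q_0=1,q_1,q_2,\dots$ \emph{admissible} if $q_{m-1}^2\mid q_m$ and $e^{\beta_m}\le q_m\le2e^{\beta_m}$ for all $m\ge1$. To such a sequence we attach
\begin{equation}\label{eq:x}
x^{(m)}=\sum_{\nu=1}^m\frac{e_{i(\nu)}}{q_\nu},\qquad x=\lim_{m\to\infty}x^{(m)}.
\end{equation}
We first show that $a_s\Lambda_{x^{(m)}}$ has a short vector unless $s$ is close to one of $2^m$ explicit points. We then choose the $\beta_m$ so that every ray eventually stays away from these points.

\subsection{Folding}
Let $\sigma_m:\fa\to\fa$ exchange the coordinates $0$ and $i(m)$, and then add $\beta_m\alpha_{i(m)}$. This is an isometric involution. Define
\[
Z_0=\{0\},\qquad Z'_m=\sigma_m(Z_{m-1}),\qquad Z_m=Z_{m-1}\cup Z_m'.
\]

\begin{lemma}\label{lem:fold}
For all $s\in\fa$ and $m\ge0$ we have $\delta(a_s\Lambda_{x^{(m)}})\le3^me^{-\dist(s,Z_m)/n}$.
\end{lemma}

\begin{proof}
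For $m=0$ this holds because $\min_js_j\le-|s|/n$. For $m\ge1$ we use induction. Write $i=i(m)$, $q=q_m$, $\beta=\beta_m$, $\Lambda=\Lambda_{x^{(m-1)}}$ and $u=u_{e_i/q}$, so that $\Lambda_{x^{(m)}}=u\Lambda$.

If $s_i-s_0\le\beta$, then $a_sua_{-s}$ has operator norm at most $2$ by \eqref{eq:conj}. So $\delta(a_su\Lambda)\le2\delta(a_s\Lambda)$, and the claim follows.

Suppose $s_i-s_0>\beta$. Let $T$ send $e_i$ to $e_i-qe_0$ and fix the other basis vectors. Since $q_{m-1}\Z^d\subset\Lambda\subset q_{m-1}^{-1}\Z^d$ and $q_{m-1}^2\mid q$, we have $T\Lambda=\Lambda$. The matrix $a_suTa_{-\sigma_m(s)}$ fixes $e_j$ for $j\ne0,i$, and on $\R e_0+\R e_i$ it equals
\[
\begin{pmatrix}e^{\beta+s_0-s_i}&-qe^{-\beta}\\ e^\beta/q&0\end{pmatrix}.
\]
Its operator norm is at most $3$, so $\delta(a_su\Lambda)\le3\delta(a_{\sigma_m(s)}\Lambda)$. It remains to note that $\dist(\sigma_m(s),Z_{m-1})=\dist(s,Z_m')\ge\dist(s,Z_m)$.
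\end{proof}

\subsection{Separating the directions}
Each $z\in Z_m'$ equals $\sigma_m\sigma_{m-1}^{\chi_{m-1}}\cdots\sigma_1^{\chi_1}(0)$ for some $\chi_\nu\in\{0,1\}$. Therefore
\begin{equation}\label{eq:z}
z=\beta_m\alpha_{i(m)}+\sum_{1\le\nu<m}\beta_\nu\zeta^\nu,
\end{equation}
where $|\zeta^\nu|\le1$ and, for given $m$, the vector $\zeta^\nu$ depends only on $\chi_\nu,\dots,\chi_{m-1}$. By \eqref{eq:beta}, $\frac34\beta_m\le-z_0\le\frac54\beta_m$.

Let $D_m$ be the set of proper weights $w$ such that $\min_jw_j\ge1/m$ and
\[
\Bigl|\bar w-\frac z{|z_0|}\Bigr|\le m^35^{-m}\qquad\text{for some }z\in Z_m'.
\]

\begin{lemma}\label{lem:shadows}
There are $j_0$ and a choice of $(\beta_m)$ for which the sets $D_m$, $m\ge j_0$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Take $j_0\ge2$ with $\sum_{j\ge j_0}80j^4(4/5)^j<1$. Suppose that $\beta_1,\dots,\beta_{m-1}$ have been chosen, and fix $l\in\{1,\dots,n\}\setminus\{i(m)\}$. For $j_0\le j<m$, we bound the measure of the set of $\beta_m\in[5\beta_{m-1},6\beta_{m-1}]$ for which $D_j$ meets $D_m$.

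Let $w\in D_j\cap D_m$, with corresponding points $z'\in Z_j'$ and $z\in Z_m'$. The number $\vartheta=z'_l/|z'_0|$ lies in $[1/(2j),2]$ and has at most $2^j$ possible values. It is within $2j^35^{-j}$ of $z_l/|z_0|$, so \eqref{eq:z} gives
\[
\Bigl|-\vartheta\beta_m+\sum_{1\le\nu<m}\beta_\nu(\zeta^\nu_l+\vartheta\zeta^\nu_0)\Bigr|=|z_l+\vartheta z_0|\le15j^35^{-j}\beta_{m-1}.
\]
The terms with $\nu<m-j$ contribute at most $4\cdot5^{-j}\beta_{m-1}$. For given $\vartheta$, the sum of the terms with $m-j\le\nu<m$ has at most $2^j$ possible values. Hence $\beta_m$ is within $40j^45^{-j}\beta_{m-1}$ of one of at most $4^j$ numbers determined by $\beta_1,\dots,\beta_{m-1}$.

Summing over $j$, the excluded values have measure less than $\beta_{m-1}$, so some value of $\beta_m$ remains.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Fix $(\beta_m)$ as in Lemma \ref{lem:shadows}, and let $x$ be given by \eqref{eq:x} for an admissible sequence.

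\smallskip
\noindent\textbf{Singularity.} Fix a proper weight $w$. For large $t$, put $s=t\bar w$ and define $m$ by $\beta_m\le2t<\beta_{m+1}$. Since $|x-x^{(m)}|\le2e^{-2t}$ and $s_j-s_0\le2t$, equation \eqref{eq:conj} and Lemma \ref{lem:fold} give
\[
\delta(a_s\Lambda_x)\ll3^me^{-\dist(s,Z_m)/n}.
\]
It suffices to show that $\dist(s,Z_m)\ge m^2$ for all large $t$.

Points of $Z_{m-1}$ have norm at most $\beta_m/4$, so their distance from $s$ is at least $\beta_m/4\ge m^2$. Suppose $|s-z|<m^2$ with $z\in Z_m'$. Then $\bigl|\,|z_0|\bar w-z\bigr|\le2m^2$, while $|z_0|\ge5^m$. If $m\ge1/\min_jw_j$, this implies $w\in D_m$. By Lemma \ref{lem:shadows}, that happens for at most one $m\ge j_0$. Hence $x\in\cS$.

\smallskip
\noindent\textbf{Finite exponent.} Let $\ell(y)=c_0+c\cdot y$ have integer coefficients, with $0<|c|\le q_m$ and $m\ge1$. The differences
\[
\ell(x^{(j)})-\ell(x^{(j-1)})=c_{i(j)}/q_j\qquad(m<j\le m+n)
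\]
do not all vanish. So $\ell(x^{(j)})\ne0$ for some $m\le j\le m+n$, and then $|\ell(x^{(j)})|\ge1/q_j$. On the other hand,
\[
|\ell(x)-\ell(x^{(j)})|\le2q_m/q_{j+1}\le1/(2q_j).
\]
Thus $\psi_x(q_m)\ge1/(2q_{m+n})$, and $\hat\omega(x)\le6^n$. In particular, $x$ is totally irrational.

\smallskip
\noindent\textbf{Dimension.} Given $q_{m-1}$, the number of admissible values of $q_m$ is at least
\[
\frac{e^{\beta_m}}{2q_{m-1}^2}\ge\frac18e^{\beta_m-2\beta_{m-1}}.
\]
Choose the $q_m$ successively and uniformly at random, and let $\mu$ be the law of $x$. By \eqref{eq:beta}, each initial segment $(q_1,\dots,q_m)$ has probability at most
\begin{equation}\label{eq:mass}
8^me^{-3\beta_m/4}\le8^me^{-\beta_{m+1}/8}.
\end{equation}
If two admissible sequences first differ at the index $m$, the corresponding points are at distance at least
\[
\tfrac14|q_m-q_m'|e^{-2\beta_m}-2e^{-\beta_{m+1}}\ge\tfrac18|q_m-q'_m|e^{-2\beta_m}.
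\]

Let $X$ be a Borel set of diameter $r\in(e^{-\beta_{m+1}},e^{-\beta_m}]$, with $m\ge2$. The sequences whose points lie in $X$ share $q_1,\dots,q_{m-1}$, and for them $q_m$ takes at most $1+8re^{2\beta_m}/q_{m-1}^2$ values. By \eqref{eq:mass} and $re^{\beta_m}\le1$,
\[
\mu(X)\le8^me^{-\beta_{m+1}/8}+16re^{\beta_m}\cdot8^{m-1}e^{-\beta_m/8}\le3\cdot8^mr^{1/8}.
\]
Since $8^m=r^{-o(1)}$ as $r\to0$, the mass distribution principle gives $\dim_H(\cS\setminus\cK)\ge1/8$. \qed

\end{document}
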